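\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=160mm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\oE}{\mathscr{E}}
\newcommand{\oT}{\mathscr{T}}
\newcommand{\Op}{\cat{Op}}
\newcommand{\Man}{\cat{Man}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\und}{\underline}

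\title{Modules, cell-like maps and nonabelian Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that nonabelian Poincar\'e duality does not characterize manifolds. For each $d\geq 8$, we construct a right module over the little $d$-disks operad which is finite in every arity, admits excision of disks and satisfies nonabelian Poincar\'e duality with twisted coefficients, but whose underlying space is not homotopy equivalent to any closed topological manifold. We also show that there is no simply connected example. The module is obtained by gluing two bordisms along a common cell-like image of their boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One way to recognize manifolds among homotopy types is through the dualities that they satisfy. Ordinary Poincar\'e duality is the first such condition, and surgery theory measures how far it is from being sufficient. Factorization homology provides a much stronger one. A closed framed $d$-manifold $M$ determines a right module $E_M$ over the little disks operad $\oE_d$, whose value in arity $k$ is the configuration space of $k$ points in $M$. Nonabelian Poincar\'e duality asserts that
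\[E_M\otimes_{\cat{E}_d}\Omega^dY\simeq\Map(M,Y)\]
for every $(d-1)$-connected pointed space $Y$. Ordinary duality is the case of an Eilenberg--MacLane space. The general case involves all the configuration spaces of $M$ and all the ways in which points can collide.

Both sides of this formula make sense for any right module $R$, with $R(1)$ in the role of $M$. One can therefore ask whether this duality singles out manifolds. This is a basic case of the problem of describing intrinsically the modules that come from manifolds, and of relating the answer to classical invariants \cite[Problem 3.2]{Kup25}. To make the question precise, we introduce \emph{Poincar\'e modules} (see \ref{poincare module}). Such a module is finite in each arity and its underlying space $R(1)$ is a Poincar\'e complex. It admits excision of disks, and it satisfies nonabelian duality for all bundles of $(d-1)$-connected pointed spaces. The question is whether the underlying space of a Poincar\'e module has the homotopy type of a closed manifold.

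Our first result is positive. The Spivak fibration of a Poincar\'e module is trivial, so only Wall's surgery obstruction remains. In the simply connected case, the answer is therefore yes for $d\geq5$ (see \ref{spivak}).

Our main result is that the answer in general is no, in every dimension $d\geq 8$ (see \ref{main}). We construct a Poincar\'e module whose underlying space is not homotopy equivalent to any closed topological manifold. It is distinguished from manifolds by an element of odd order in its symmetric signature.

Let us describe the construction. Gluing two bordisms along a homotopy equivalence of their boundaries produces a Poincar\'e complex, but there is no reason for their modules to glue. We show that they do glue, up to a question of framings, if the homotopy equivalence is realized by cell-like maps onto a common compact space. To prove this, we attach to every metrizable space $Z$ an operad $\oT(Z)$, which is defined using only the open subsets of $Z$ (see \ref{def of T}). A map $\oE_d\to\oT(Z)$ makes the configuration spaces of $Z$ into a right module. The key fact is that $\oT$ does not change when cellular subsets of a manifold are collapsed (see \ref{invariance}). From this we deduce a gluing theorem (see \ref{gluing}). We apply it to the cell-like maps of Dranishnikov, Ferry and Weinberger. The gluing is performed twice, so that the two changes of framing cancel while the two surgery obstructions do not.

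We do not describe all the modules that come from manifolds, and our examples say nothing about dimensions below $8$.

\subsection*{Related work}

Nonabelian Poincar\'e duality has its origin in the work of Segal and McDuff \cite{McD75}. In the generality needed here, it is due to Salvatore \cite{Sal01} and Lurie \cite{Lur17}. See also \cite{AF15}. The idea that a duality of this kind should characterize manifolds appears, without a precise statement, in \cite{AFT12}. Necessary conditions for a module to come from a manifold, including a form of Poincar\'e duality, are surveyed in \cite{Kup25}.

It is known that the module of a manifold can forget smooth structures, in dimension $4$ by \cite{KnK24} and for certain exotic spheres after truncation by \cite{KK25}. The spaces involved in these results are topological manifolds.

The description of the gluing of bordisms as a relative tensor product of right modules is due to Horel \cite{Hor14} and was developed in \cite{KK24a}. We use the corresponding bar resolution in the proof of \ref{gluing}. Tangential structures taking values in the automorphisms of $\oE_d$ are studied for manifolds in \cite{BW18} and \cite{KK24b}. The tensor product underlying $\oT(Z)$ is a variant of the chiral tensor product of Beilinson and Drinfeld, compare \cite{Knu18}.

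Producing Poincar\'e complexes by regluing along Wall realizations is classical, and a controlled version is the starting point of \cite{BFMW96}. Our essential geometric input is the existence theorem for cell-like maps of \cite{DFW20}. The behavior of sheaf-theoretic duality under cell-like maps is studied in \cite{LV26}.

\subsection*{Conventions}

\begin{itemize}
\item Categories, operads, limits and colimits are meant in the $\infty$-categorical sense. The category of spaces is $\cat{S}$. A topological space is viewed in $\cat{S}$ through its singular complex.
\item The integer $d$ is at least $5$. Manifolds are smooth and second countable unless they are called topological. They have no boundary unless a boundary is mentioned.
\item A \emph{disk} in a $d$-manifold is an open subset diffeomorphic to $\R^d$. By Stallings' theorem, it is equivalent to ask that it be homeomorphic to $\R^d$.
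\item $F_k(Z)\subset Z^k$ is the space of $k$-tuples of distinct points.
\item The external results on which the proofs depend are stated in the appendices.
\end{itemize}

\section{Poincar\'e modules}

This section formulates the properties of the module of a closed framed manifold in a way that makes sense for any right module.

\subsection{Complements of disks}

Let $\B$ be the open unit ball of $\R^d$. Let $\cat{E}_d$ be the symmetric monoidal envelope of $\oE_d$. Its objects are finite disjoint unions of copies of $\B$, and its morphisms are the embeddings given on each ball by a positive dilation and a translation. A \emph{right module} is a functor $R:\cat{E}_d\op\to\cat{S}$. We write $R(k)$ for $R(\B^{\sqcup k})$ and $\und{D}$ for the module represented by $D$. Day convolution gives a tensor product of right modules, with
\[(R\otimes R')(k)\simeq\coprod_{S\subset\{1,\ldots,k\}}R(|S|)\times R'(k-|S|),\qquad \und{D}\otimes\und{D'}\simeq\und{D\sqcup D'}.\]

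\begin{defi}
The \emph{complement} $R\setminus u$ of a point $u\in R(D)$ is the fiber over $u$ of $R(D\sqcup\B)\to R(D)$. Restriction to the last ball gives a map $R\setminus u\to R(1)$.

A map $f:R'\to R$ is \emph{excisive} if for every $D$ and every $u\in R'(D)$ the square
\[\begin{CD}
R'\setminus u@>>>R\setminus f(u)\\
@VVV@VVV\\
R'(1)@>>>R(1)
\end{CD}\]
is a pushout. A module $R$ is \emph{excisive} if every map from a representable module to $R$ is excisive.
\end{defi}

Excisive maps are closed under composition. If $R$ is excisive and $u\in R(k)$, then $R(1)$ is obtained from $R\setminus u$ by attaching $k$ cells of dimension $d$.

\subsection{The scanning map}

Let $X$ be a space and $Y:X\to\cat{S}_*$ a local system of pointed spaces. For a space $A$ over $X$, we write $\Gamma(A)=\lim_AY$. We write $\Gamma(X,A)$ for the fiber of $\Gamma(X)\to\Gamma(A)$ over the base point.

\begin{cons}
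Let $R$ be a right module, $X=R(1)$ and $Y$ a local system on $X$. The complement $R\setminus u$ is a contravariant functor of the object $(D,u)$ of the category $\cat{E}_{d/R}$ of elements of $R$. We obtain the \emph{scanning map}
\[\colim_{(D,u)\in\cat{E}_{d/R}}\Gamma(X,R\setminus u)\longrightarrow\Gamma(X).\]
\end{cons}

\begin{prop}
If $R$ is excisive and $Y$ is constant, the source of the scanning map is the factorization homology $R\otimes_{\cat{E}_d}\Omega^dY$.
\end{prop}

\begin{proof}
The algebra $\Omega^dY$ is the functor $D\mapsto\Map_*(D^+,Y)$. It suffices to identify the cofiber $X/(R\setminus u)$ with the one-point compactification $D^+$, naturally in $(D,u)$.

For a morphism $e:(D,u)\to(D',u')$, let $C(e)$ be the cofiber of $\und{D'}\setminus e\to\und{D'}(1)$. This is a functor on the twisted arrow category of $\cat{E}_{d/R}$. The map $u'$ induces a natural equivalence $C(e)\to X/(R\setminus u)$. Consider also the map
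\[\cat{E}_d(D,D')\times\cat{E}_d(\B,D')\to D^+\]
sending $(e,b)$ to $e^{-1}(b(0))$, or to $\infty$ if this is undefined. It is natural in $D$ and $D'$ and takes the value $\infty$ on $\cat{E}_d(D\sqcup\B,D')$. It induces a natural map $C(e)\to D^+$, which is the usual collapse equivalence.

The projection $e\mapsto(D,u)$ is a cocartesian fibration whose fibers have initial objects, hence a localization. The resulting equivalence $X/(R\setminus u)\simeq D^+$ therefore descends to $(\cat{E}_{d/R})\op$.
\end{proof}

\begin{defi}\label{poincare module}
A right module $R$ is a \emph{Poincar\'e module} if it has the following properties.
\begin{itemize}
\item[(P1)] $R(0)$ is contractible, each $R(k)$ is equivalent to a finite complex, and $R(1)$ is a Poincar\'e complex of dimension $d$.
\item[(P2)] $R$ is excisive.
\item[(P3)] The scanning map is an equivalence for every local system of $(d-1)$-connected pointed spaces on $R(1)$.
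\end{itemize}
\end{defi}

The module of framed embeddings of disks into a closed framed manifold is a Poincar\'e module. This is the case $Q=\varnothing$ of Theorem \ref{gluing}.

\subsection{The Spivak fibration}

\begin{theo}\label{spivak}
Let $R$ be a Poincar\'e module. The Spivak fibration of $X=R(1)$ is stably trivial. If $X$ is simply connected, it is homotopy equivalent to a closed topological manifold.
\end{theo}

\begin{proof}
Let $\nu$ be the Spivak fibration, normalized to have virtual dimension zero, and let $\Z^w$ be its orientation system.

(1) For $x\in X$, consider the map
\[\kappa_x:H^d(X,R\setminus x;\Z^w)\to H^d(X;\Z^w)\cong\Z^{\pi_0X}.\]
By (P2), its source is infinite cyclic. Its image lies in the summand corresponding to the component of $x$ and depends only on this component. Again by (P2), for $u\in R(k)$ the group $H^d(X,R\setminus u;\Z^w)$ is generated by the classes coming from the $k$ points of $u$. Apply (P3) to $Y=K(\Z^w,d)$. Surjectivity on $\pi_0$ shows that the images of the $\kappa_x$ generate $H^d(X;\Z^w)$. Hence each $\kappa_x$ is an isomorphism onto its summand.

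(2) The maps $x:\und{\B}\to R$ give a family of pushout squares indexed by $x\in X$. Their left column is the constant map $S^{d-1}\to *$, and their bottom map picks out $x$. Passing to Thom spectra and precomposing with the Spivak class, we get maps
\[S^d\to X^\nu\to X^\nu/(R\setminus x)^\nu\simeq S^d\wedge\nu_x\]
which are natural in $x$. By (1) they have degree $\pm1$, so they trivialize $\nu$. The last assertion follows from \ref{classical surgery}(1).
\end{proof}

\section{Configuration spaces of resolvable spaces}

We now introduce the singular spaces from which our modules will be built.

\begin{defi}
A compact subset of a $d$-manifold is \emph{cellular} if it has a basis of neighborhoods consisting of disks. A \emph{resolution} of a metrizable space $U$ is a proper surjection $c:M\to U$ from a $d$-manifold whose fibers are cellular. We then call $U$ \emph{resolvable}. A metrizable space is \emph{locally resolvable} if it is covered by resolvable open subsets.
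\end{defi}

A resolution is a closed map and its target is locally compact. Open subsets and finite disjoint unions of resolvable spaces are resolvable. In particular, every finite subset of a locally resolvable space has a resolvable open neighborhood.

Given a resolution, let $F_k^c(M)\subset F_k(M)$ be the preimage of $F_k(U)$. By \ref{cell-like}(1), the map $F_k^c(M)\to F_k(U)$ is an equivalence over every open subset of its target.

\begin{prop}\label{conf}
Let $c:M\to U$ be a resolution.
\begin{enumerate}
\item For every open subset $B\subset F_k^c(M)$, the inclusion $F^c_{k+1}(M)|_B\to F_{k+1}(M)|_B$ is an equivalence.
\item The inclusion $F_k^c(M)\to F_k(M)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The target is a fiber bundle over $B$ and the source is an open subset of it. By \ref{microfibration}, it suffices to compare the fibers over a point $(b_1,\ldots,b_k)$. These are $M-\bigcup K_i$ and $M-\{b_1,\ldots,b_k\}$, where the $K_i=c^{-1}(c(b_i))$ are disjoint cellular sets.

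By choosing large round balls inside small disk neighborhoods, we can write each $K_i$ as the intersection of a decreasing sequence of smooth closed balls $B_{i,m}$ containing it in their interiors. We may take these balls to be disjoint for distinct $i$. Then $M-\bigcup K_i$ is the increasing union of the open sets $M-\bigcup_iB_{i,m}$. Each of these includes into $M-\{b_1,\ldots,b_k\}$ by a homotopy equivalence.

(2) Taking $B=F_k^c(M)$ in (1) shows that the inclusion for $k+1$ is a homotopy pullback of the inclusion for $k$. The result follows by induction, starting from $k=0$.
\end{proof}

\begin{prop}\label{quasifibration}
Let $Z$ be locally resolvable and let $p:F_{k+1}(Z)\to F_k(Z)$ forget the last point. For every open subset $B\subset F_k(Z)$, the space $p^{-1}(B)$ is the homotopy pullback of $p$ to $B$.
\end{prop}

\begin{proof}
Call a map \emph{good} if it has the stated property. If $Z$ is resolvable, $p$ is good by \ref{conf}(1).

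Goodness is local on the base. Indeed, suppose that $p$ is good over each member of an open cover, and let $B$ range over the open sets contained in some member. By \ref{van kampen}, the map $p$ is the colimit of the maps $p^{-1}(B)\to B$. These form a cartesian transformation. By descent \cite[Theorem 6.1.3.9]{Lur09}, each of them is a pullback of $p$. The same then holds for arbitrary open sets because colimits are universal.

Now $F_k(Z)$ is covered by the sets $F_k(\operatorname{int}K)$, with $K$ a compact subset of a resolvable open set $V$. For $B$ open in $F_k(\operatorname{int}K)$, the space $p^{-1}(B)$ is the union of the open sets $F_{k+1}(V)|_B$ and $B\times(Z-K)$. Their intersection is $B\times(V-K)$. All three are good over $B$, and pushouts commute with pullbacks. Hence $p$ is good over $F_k(\operatorname{int}K)$.
\end{proof}

\section{The operad of a topological space}

The aim of this section is to describe the little disks operad without mentioning disks. The description will then apply to resolvable spaces.

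\subsection{Construction}

We use two kinds of essentially small categories, both symmetric monoidal under disjoint union.
\begin{itemize}
\item For a metrizable space $Z$, the objects of $\Op(Z)$ are the spaces over $Z$ which are finite disjoint unions of open subsets of $Z$. These subsets may overlap in $Z$. The morphisms are the open embeddings over $Z$.
\item For a vector bundle $\theta$ of rank $d$ over a space $B$, the objects of $\Man(\theta)$ are the $d$-manifolds $M$ with a \emph{$\theta$-structure}, that is, a fiberwise linear isomorphism $TM\to\theta$. The morphisms are embeddings together with a homotopy of $\theta$-structures, as in \cite{AF15}.
\end{itemize}
The objects of $\Man(\theta)$ diffeomorphic to $\R^d$ form a groupoid equivalent to $B$, with $b$ corresponding to the fiber $\theta_b$. Evaluation at the origins identifies $\Map(\theta_{b_1}\sqcup\ldots\sqcup\theta_{b_k},M)$ with the fiber of $F_k(M)\to B^k$ over $(b_1,\ldots,b_k)$.

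Let $\cat{C}$ be one of these categories. We equip $\Fun(\cat{C},\cat{S})$ with the Day convolution. Let $\omega:\cat{C}\to\cat{S}$ be the underlying space functor. The inclusions $V_1\times\ldots\times V_k\to F_k(V_1\sqcup\ldots\sqcup V_k)$ define a map $\omega^{\otimes k}\to F_k$.

\begin{prop}\label{powers}
The map $\omega^{\otimes k}\to F_k$ is an equivalence.
\end{prop}

\begin{proof}
In $\Op(Z)$, the value $\omega^{\otimes k}(V)$ is the colimit of $V_1\times\ldots\times V_k$ over the poset of $k$-tuples of pairwise disjoint open subsets of $V$. This is $F_k(V)$ by \ref{van kampen}. In $\Man(\theta)$, we have $\omega\simeq\colim_{b\in B}\Map(\theta_b,-)$. It follows that $\omega^{\otimes k}\simeq\colim_{B^k}\Map(\bigsqcup_i\theta_{b_i},-)\simeq F_k$.
\end{proof}

\begin{defi}\label{def of T}
The operad $\oT(\cat{C})$ is the full suboperad of $\Fun(\cat{C},\cat{S})\op$ on the objects equivalent to $\omega$. Its space of $k$-ary operations is $\Map(\omega,F_k)$. We write $\oT(Z)$ for $\oT(\Op(Z))$ and $\oT(\theta)$ for $\oT(\Man(\theta))$.
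\end{defi}

If $B$ is a point, then $\omega$ is corepresented by $\R^d$, and the Yoneda lemma gives $\oT(\theta)\simeq\oE_d$.

\begin{cons}\label{functoriality}
Let $j:\cat{C}'\to\cat{C}$ be a symmetric monoidal functor between two such categories. The restriction $j^*$ is lax symmetric monoidal. Suppose that $j^*\omega\simeq\omega$ and that the maps $(j^*\omega)^{\otimes k}\to j^*(\omega^{\otimes k})$ are equivalences. Then $j^*$ is strong monoidal on the full subcategory of tensor powers of $\omega$. Passing to opposite categories, we get a map of operads $\oT(\cat{C})\to\oT(\cat{C}')$. This construction is functorial in $j$. It applies in three cases.
\begin{itemize}
\item An open embedding $Z'\to Z$ gives $\Op(Z')\to\Op(Z)$, hence $\oT(Z)\to\oT(Z')$.
\item A $\theta$-structure on $M$ gives $\Op(M)\to\Man(\theta)$, hence $\oT(\theta)\to\oT(M)$.
\item Pullback along a resolution $c:M\to U$ gives $\Op(U)\to\Op(M)$, hence $\oT(M)\to\oT(U)$.
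\end{itemize}
In the first two cases, the hypotheses follow from \ref{powers}. In the third, $j(V)\to V$ is a resolution for each object $V$, so $j^*\omega\simeq\omega$. By \ref{van kampen}, the lax structure map at $V$ is the inclusion $F_k^c(j(V))\to F_k(j(V))$. It is an equivalence by \ref{conf}(2).
\end{cons}

\subsection{Invariance and descent}

\begin{theo}\label{invariance}
\
\begin{enumerate}
\item If a $\theta$-structure on $M$ covers an equivalence $M\to B$, then $\oT(\theta)\to\oT(M)$ is an equivalence.
\item If $c:M\to U$ is a resolution, then $\oT(M)\to\oT(U)$ is an equivalence.
\item If a metrizable space $Z$ is the union of two resolvable open subsets $U_0$ and $U_1$, then
\[\oT(Z)\simeq\oT(U_0)\times_{\oT(U_0\cap U_1)}\oT(U_1).\]
\end{enumerate}
\end{theo}

\begin{proof}
The maps in (1) and (2) are essentially surjective, so we only need to examine the spaces of operations. Let $\cat{D}(M)\subset\Op(M)$ be the poset of disks in $M$.

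(1) By \ref{van kampen}, the functor $\omega$ on $\Op(M)$ is the left Kan extension of its restriction to $\cat{D}(M)$, where it takes contractible values. In particular $|\cat{D}(M)|\simeq M$. The map on $k$-ary operations is thus
\[\lim_{b\in B}F_k(\theta_b)\to\lim_{D\in\cat{D}(M)}F_k(D).\]
It is the restriction of sections of a local system along $|\cat{D}(M)|\simeq M\to B$, hence an equivalence.

(2) Let $j:\Op(U)\to\Op(M)$ be the pullback functor. For $W$ open in $M$, put
\[W^\flat=\{u\in U\mid c^{-1}(u)\subset W\}.\]
This set is open because $c$ is closed. Extend the definition to $\Op(M)$ by disjoint unions. The fibers of $c$ are connected, so an embedding $j(V)\to W$ over $M$ carries each fiber into a single summand of $W$. It therefore comes from a unique embedding $V\to W^\flat$ over $U$. Thus $(-)^\flat$ is right adjoint to $j$, and precomposition with $(-)^\flat$ is left adjoint to $j^*$.

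Let $\omega^c(W)=j(W^\flat)\subset W$ be the union of the complete fibers of $c$ lying in $W$. By adjunction, the map on $k$-ary operations is the restriction
\[\Map(\omega,F_k)\to\Map(\omega^c,F_k)\]
between mapping spaces of $\Fun(\Op(M),\cat{S})$.

For $x\in\omega^c(W)$, the disks $D\subset W$ with $x\in\omega^c(D)$ are those containing the fiber through $x$. By cellularity they form a cofiltered poset. It follows from \ref{van kampen} that $\colim_{D\subset W}\omega^c(D)\simeq\omega^c(W)$. So $\omega^c$, like $\omega$, is left Kan extended from $\cat{D}(M)$, and both mapping spaces can be computed in $\Fun(\cat{D}(M),\cat{S})$.

The functor $F_k$ inverts all inclusions of disks. On $\cat{D}(M)$, it is therefore pulled back from a local system on $|\cat{D}(M)|$. For any functor $A$ on $\cat{D}(M)$, the space $\Map(A,F_k)$ is the space of sections of this local system over $\colim A$. Finally, the map
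\[\colim_{\cat{D}(M)}\omega^c\to\colim_{\cat{D}(M)}\omega\]
is the map $\omega^c(M)\to\omega(M)$, which is the identity of $M$. This proves (2).

(3) For $Z'$ open in $Z$, the functor $\Op(Z')\to\Op(Z)$ has the right adjoint $V\mapsto V\times_ZZ'$. As above, the space of $k$-ary operations of $\oT(Z')$ is then $\Map(\omega_{Z'},F_k)$, where $\omega_{Z'}(V)=V\times_ZZ'$ is a functor on $\Op(Z)$. The functor $\omega$ is the pushout of $\omega_{U_0}$ and $\omega_{U_1}$ along $\omega_{U_0\cap U_1}$. Hence the square is a pullback on all spaces of operations.

For a manifold $M$, the space of unary operations is a limit of contractible spaces. By (2), it is contractible for $U_0$, $U_1$ and $U_0\cap U_1$, and so also for $Z$. All four operads therefore have contractible spaces of objects, and the square is a pullback of operads.
\end{proof}

The operad $\oT(\varnothing)$ is terminal, so (3) gives a product when $U_0$ and $U_1$ are disjoint.

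\subsection{Weak framings}

\begin{defi}
A \emph{weak framing} of a locally resolvable space $Z$ is a map of operads $\oE_d\to\oT(Z)$.
\end{defi}

\begin{cons}\label{module of Z}
A weak framing extends to a symmetric monoidal functor $\cat{E}_d\op\to\Fun(\Op(Z),\cat{S})$ sending $\B$ to $\omega$. By the universal property of Day convolution, we may exchange the variables. We get a lax symmetric monoidal functor $V\mapsto R_V$ from $\Op(Z)$ to right modules, with
\[R_V(k)\simeq F_k(V).\]
The unit of $\Fun(\Op(Z),\cat{S})$ is terminal, so the maps that forget balls are the coordinate projections. The lax structure is given by the inclusions $F_k(V)\times F_l(V')\to F_{k+l}(V\sqcup V')$. In particular $R_V\otimes R_{V'}\simeq R_{V\sqcup V'}$.

If $c:M\to V$ resolves an open subset of $Z$, then $M$ inherits a weak framing by \ref{invariance}(2). By construction $R_{c^{-1}(V')}\simeq R_{V'}$ for $V'$ open in $V$. These equivalences are natural, compatible with disjoint unions, and given by $c$ in arity one.

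A framing of a manifold $M$ induces a weak framing by \ref{functoriality}. In that case $R_M$ is the usual module $E_M$.
\end{cons}

\begin{prop}\label{local structure}
Let $Z$ be locally resolvable and weakly framed.
\begin{enumerate}
\item If $Z$ is a manifold and $D\subset Z$ is a disjoint union of $k$ disks, then $R_D$ is representable. Any configuration with one point in each disk is a universal element.
\item For $V$ open in $Z$, the map $R_V\to R_Z$ is excisive.
\item The module $R_Z$ is excisive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the tensor product formula, we may assume that $k=1$. A framing of $D$ gives an equivalence $\oE_d\simeq\oT(D)$ by \ref{invariance}(1), and the associated module is $\und{\B}$. The given weak framing differs from this one by an endomorphism of $\oE_d$, which is an automorphism by \ref{endomorphisms}. Restriction along an automorphism preserves $\und{\B}$.

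(2) The space $F_k(V)\times Z$ is the union of the open subsets $F_k(V)\times V$ and $F_{k+1}(Z)|_{F_k(V)}$. Their intersection is $F_{k+1}(V)$. This gives a pushout square of spaces over $F_k(V)$. By \ref{quasifibration}, its fiber over $u$ is the square in the definition of an excisive map.

(3) A point of $F_k(Z)$ lies in $F_k(V)$ for some open set $V$ with a resolution $M\to V$. The corresponding component of $F_k(M)$ contains a configuration, which we surround by a union $D$ of $k$ disjoint disks. By (1), any map from a representable module to $R_Z$ is therefore equivalent to a composite
\[R_D\to R_M\simeq R_V\to R_Z.\]
This composite is excisive by (2).
\end{proof}

\section{Gluing bordisms along a wall}

\subsection{Scanning with compact supports}

Fix a weakly framed locally resolvable space $Z$ and a local system $Y$ of $(d-1)$-connected pointed spaces on it.

\begin{cons}
For $V$ open in $Z$, put
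\[I(V)=\colim_{(D,u)\in\cat{E}_{d/R_V}}\Gamma(Z,R_Z\setminus u),\qquad\Gamma_c(V)=\colim_{K\subset V}\Gamma(Z,Z-K),\]
where $K$ ranges over compact subsets. The first formula is a colimit-preserving functor of the module $R_V$ over $R_Z$. In particular $I(V)\simeq\colim_KI(\operatorname{int}K)$.

For $u\in R_{\operatorname{int}K}(D)$, the structure map
\[R_{\operatorname{int}K}(D)\times R_{Z-K}(\B)\to R_Z(D\sqcup\B)\]
gives a map $Z-K\to R_Z\setminus u$ over $Z$. We obtain maps $I(\operatorname{int}K)\to\Gamma(Z,Z-K)$ which are natural in $K$. Their colimit is a map
\[s_V:I(V)\to\Gamma_c(V)\]
which is natural in $V$. If $Z$ is compact, $s_Z$ is the scanning map of $R_Z$.
\end{cons}

\begin{prop}\label{local duality}
If $V$ is resolvable, then $s_V$ is an equivalence.
\end{prop}

\begin{proof}
(1) The map $s_V$ does not change if $Z$ is replaced by an open subset containing $V$. For the source this is \ref{local structure}(2), and for the target it is ordinary excision. We may thus assume that $Z=V$.

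(2) Let $c:M\to V$ be a resolution. As $K$ ranges over the compact subsets of $V$, the sets $c^{-1}(K)$ are cofinal among the compact subsets of $M$, and the sets $c^{-1}(\operatorname{int}K)$ exhaust $M$. The equivalences of \ref{module of Z} therefore identify $s_V$ with $s_M$.

(3) Let $D$ range over the poset of finite disjoint unions of disks in $M$. By \ref{van kampen} we have $R_M\simeq\colim_DR_D$, so $I(M)\simeq\colim_DI(D)$. By \ref{lurie duality} we have $\Gamma_c(M)\simeq\colim_D\Gamma_c(D)$. Using (1) again, we are reduced to the case $Z=V=D$.

(4) The compact sets $K\subset D$ consisting of one closed round ball in each disk are cofinal. For such a $K$, the module $R_{\operatorname{int}K}$ has a universal element $u$ by \ref{local structure}(1). Hence $I(\operatorname{int}K)\simeq\Gamma(D,R_D\setminus u)$. The map $D-K\to R_D\setminus u$ is the inclusion of $D-K$ into the complement of the configuration $u$. This is an equivalence.
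\end{proof}

\subsection{The gluing theorem}

\begin{cons}\label{wall}
Let $W_0$ and $W_1$ be compact $d$-manifolds with boundary. Let $c_i:\partial W_i\to Q$ be cell-like maps onto a compact metric space, which we call the \emph{wall}. Attaching $W_i$ to $Q\times\{i\}$ along $c_i$, we form the compact metrizable space
\[Z=W_0\cup_{c_0}Q\times[0,1]\cup_{c_1}W_1.\]
Let $\rho:Z\to[0,1]$ be the projection, with $W_i$ sent to $i$. The open sets $U_0=\rho^{-1}[0,1)$ and $U_1=\rho^{-1}(0,1]$ receive proper surjections from
\[M_0=W_0\cup\partial W_0\times[0,1),\qquad M_1=\partial W_1\times(0,1]\cup W_1.\]
Their fibers are points or cell-like subsets of bicollared hypersurfaces. They are therefore resolutions by \ref{cell-like}(2), and $Z$ is locally resolvable. In the same way, for each nonempty finite set $T\subset(0,1)$, the space $Z-\rho^{-1}(T)$ is resolved by the interior of a compact manifold.

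The maps $c_i$ are equivalences by \ref{cell-like}(1). Let $h:\partial W_1\to\partial W_0$ be a homotopy equivalence with $c_0h\simeq c_1$. The cover by $U_0$ and $U_1$ shows that $Z$ is equivalent in $\cat{S}$ to $W_0\cup_hW_1$. This is a finite Poincar\'e complex of dimension $d$.
\end{cons}

\begin{theo}\label{gluing}
For every weak framing of the space $Z$ of \ref{wall}, the module $R_Z$ is a Poincar\'e module with $R_Z(1)\simeq W_0\cup_hW_1$.
\end{theo}

\begin{proof}
(1) Choose distinct numbers $t_0,\ldots,t_k$ in $(0,1)$. The open sets $F_k(Z-\rho^{-1}(t_i))$ cover $F_k(Z)$. By \ref{conf}, each intersection of these is equivalent to a configuration space of the interior of a compact manifold, hence to a finite complex. So $F_k(Z)$ is a finite colimit of finite complexes. This gives (P1), and (P2) is \ref{local structure}(3). It remains to prove (P3).

(2) Let $\cat{G}$ be the poset of nonempty finite unions of closed intervals of positive length in $(0,1)$, ordered by reverse inclusion. For $G\in\cat{G}$, the open set $V_G=Z-Q\times G$ is resolvable. The elements of $\cat{G}$ avoiding a given finite set form a nonempty family closed under unions. Thus \ref{van kampen} gives
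\[R_Z\simeq\colim_{G\in\cat{G}}R_{V_G}.\]
This is the bar resolution of a composite of bordisms, compare \cite{Hor14,KK24a}.

The sets $Q\times G'$, with $G'$ a small open thickening of $G$, are cofinal among the neighborhoods of $Q\times G$. It follows that $\Gamma_c(V_G)\simeq\Gamma(Z,Q\times G)$. By \ref{local duality}, the scanning map is therefore identified with
\[\colim_{G\in\cat{G}}\Gamma(Z,Q\times G)\to\Gamma(Z).\]

(3) Fix $\sigma\in\Gamma(Z)$. Let $P$ be the space of paths in $\Gamma(Q\times(0,1))$ from the restriction of $\sigma$ to the base point. It is nonempty, because $Q$ is equivalent to a complex of dimension $d-1$ and $Y$ is $(d-1)$-connected. The fiber of the above map over $\sigma$ is $\colim_GP^{\pi_0G}$. The simplicial space $[m]\mapsto P^{m+1}$ has contractible realization. It is thus enough to show that $\pi_0:\cat{G}\to\Delta\op$ is cofinal.

(4) By Quillen's Theorem A, we must show that for each $m$ the poset of pairs $(G,\ell)$, with $\ell:\pi_0G\to[m]$ monotone, is weakly contractible. Consider the simplex
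\[\Delta^m=\{0=t_0\leq t_1\leq\ldots\leq t_m\leq t_{m+1}=1\}.\]
To $(G,\ell)$, associate the set of points $t$ such that, for all $i$, the components of $G$ labeled $i$ lie in $(t_i,t_{i+1})$. This is a nonempty convex open subset of $\Delta^m$. The pairs whose open set contains a given $t$ correspond to the elements of $\cat{G}$ avoiding $t_1,\ldots,t_m$. They form a nonempty family closed under unions. By \ref{van kampen}, the poset of pairs is equivalent to $\Delta^m$.
\end{proof}

\section{A Poincar\'e module which is not a manifold}

In this last section we choose the wall and the two bordisms. We fix $d\geq8$ and an odd prime $p$, and we put $n=d-1$. The symbol $\LL$ denotes the $4$-periodic quadratic $L$-spectrum of $\Z$.

\subsection{The wall}

By \ref{group}, there is a group $\pi$ with the following properties. The space $B\pi$ is a finite complex, it admits a homology equivalence to the Moore space $S^{d+4}\cup_pe^{d+5}$, and the assembly map $H_*(B\pi;\LL)\to L_*(\Z\pi)$ is an isomorphism. We record two consequences.
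\begin{itemize}
\item Every connective reduced homology theory vanishes on $B\pi$ in degrees at most $d$.
\item The group $\widetilde{H}_d(B\pi;\LL)\cong\pi_{-4}(\LL/p)$ is cyclic of order $p$. Hence $L_d(\Z\pi)$ contains an element $\alpha$ of order $p$.
\end{itemize}

Let $N_0$ be the boundary of a smooth regular neighborhood of the $3$-skeleton of $B\pi$ embedded in $\R^d$. It is a closed connected oriented $n$-manifold, and $N_0\times\R$ is parallelizable. By general position, the projection $f_0:N_0\to B\pi$ is $3$-connected. Thus $B\pi$ is the second Postnikov stage of $N_0$.

By \ref{classical surgery}(2), there is a smooth degree one normal map
\[\Phi:(C;N_0,N_1)\to N_0\times([0,1];0,1)\]
with surgery obstruction $\alpha$, which restricts to the identity of $N_0$ and to a simple homotopy equivalence $h:N_1\to N_0$. We put $f_1=f_0h$.

\begin{prop}\label{existence of the wall}
There are cell-like maps $q_i:N_i\to Q_0$ onto a compact metric space with $q_0h\simeq q_1$.
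\end{prop}

\begin{proof}
We use the notation of \ref{dfw}. The class $[h]\in\mathcal{S}_n(N_0)$ is the image of $\alpha$, so it is killed by $p$. Since the assembly map is an isomorphism, $\mathcal{S}_*(B\pi)=0$. It follows that
\[\delta:H_{n+1}(B\pi,N_0;\LL)\to\mathcal{S}_n(N_0)\]
is an isomorphism. Hence $[h]$ is the image of an element of odd order, and \ref{dfw} applies.
\end{proof}

\subsection{The bordisms}

Let $\theta_i=TN_i\oplus\R$. The manifold $N_i\times\R$ has a tautological $\theta_i$-structure. In a bordism, we let the collar coordinate point inward at the incoming end and outward at the outgoing end.

\begin{prop}\label{bordisms}
For $i=0,1$, there is a compact connected bordism $W_i$ from $N_i$ to $N_i$ carrying
\begin{itemize}
\item a $\theta_i$-structure which is tautological on both collars,
\item a map to $B\pi$ which is $f_i$ on one end and constant on the other.
\end{itemize}
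Either end can be chosen as the one carrying $f_i$.
\end{prop}

\begin{proof}
(1) The bordism theory of manifolds with a stable $\theta_i$-structure is represented by a connective Thom spectrum. Its reduced value on $B\pi$ vanishes in degree $n$. The tautological structure on $N_i$ therefore defines the same class whether we map $N_i$ to $B\pi$ by $f_i$ or by a constant. This gives a bordism $W_i$, in either direction, with the required properties except that its structure is only stable. We make it connected by $0$-surgeries.

(2) The pair $(O,O(d))$ is $(d-1)$-connected and $W_i$ is oriented. So the only obstruction to destabilizing the structure relative to the boundary is a class
\[o(W_i)\in H^d(W_i,\partial W_i;\pi_d(O,O(d)))\cong\pi_d(O,O(d)).\]
This group is $\Z$ for even $d$ and $\Z/2$ for odd $d$. It is generated by $o(S^d)$, where the sphere has its bounding stable framing. For even $d$, we have $o(A)=\frac12\chi(A)\,o(S^d)$ for each closed stably framed manifold $A$ \cite{Ker56}.

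A $0$-surgery changes the obstruction by a constant, which is determined by $S^d\#S^d=S^d$. Hence
\[o(W_i\#A)=o(W_i)+o(A)-o(S^d).\]
Taking for $A$ a parallelized torus subtracts a generator. For even $d$, taking $A=S^2\times S^{d-2}$ adds one. Finitely many such connected sums make the obstruction vanish. The map to $B\pi$ extends over them by collapsing.
\end{proof}

\begin{cons}\label{the space}
Let $Q=Q^a\sqcup Q^b$ consist of two copies of $Q_0$. Use $q_0$ and $q_1$ to map the outgoing end of $W_0$ and the incoming end of $W_1$ to $Q^a$. In the same way, map the outgoing end of $W_1$ and the incoming end of $W_0$ to $Q^b$. We choose the bordisms so that their maps to $B\pi$ are the $f_i$ on the ends over $Q^a$, and are constant on the ends over $Q^b$. Let $Z$ be the space obtained from \ref{wall}.
\end{cons}

\subsection{The framing}

\begin{prop}\label{framing}
The space $Z$ admits a weak framing.
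\end{prop}

\begin{proof}
Put $J=(0,1)$. Parametrize the two parts of $U_0\cap U_1$ by the embeddings
\[a,b:Q_0\times J\to Z,\qquad a(x,t)=(x^a,t),\quad b(x,t)=(x^b,1-t).\]
They are covered by embeddings $a_i,b_i:N_i\times J\to M_i$. In all four cases, the coordinate $t$ increases in the direction of the collar coordinate. The $\theta_i$-structure of $W_i$ extends to $M_i$, and its pullbacks along $a_i$ and $b_i$ are both tautological. It follows that the two composites
\[\oT(\theta_i)\to\oT(M_i)\to\oT(U_i)\xrightarrow{\ a^*,\ b^*\ }\oT(Q_0\times J)\]
are induced by equivalent symmetric monoidal functors $\Op(Q_0\times J)\to\Man(\theta_i)$. Both are homotopic to
\[e_i:\oT(\theta_i)\to\oT(N_i\times J)\to\oT(Q_0\times J).\]
The map $e_i$ is an equivalence by \ref{invariance}(1) and (2).

A framing of $N_0\times J$ gives a map $\psi:\oE_d\to\oT(N_0\times J)\to\oT(Q_0\times J)$. Let $\phi_i:\oE_d\to\oT(U_i)$ be the image of $e_i^{-1}\psi$. Then $a^*\phi_i\simeq\psi\simeq b^*\phi_i$ for $i=0,1$. Since $\oT(U_0\cap U_1)$ is the product of two copies of $\oT(Q_0\times J)$, the maps $\phi_0$ and $\phi_1$ have homotopic restrictions to it. By \ref{invariance}(3), they lift to a map $\oE_d\to\oT(Z)$.
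\end{proof}

\subsection{The symmetric signature}

\begin{prop}\label{not a manifold}
The Poincar\'e complex $X=W_0\cup_{h\sqcup h}W_1$ is not homotopy equivalent to a closed topological manifold.
\end{prop}

\begin{proof}
(1) We use a model of $X$ in which a cylinder $N_0\times[0,1]$ is inserted at each of the two seams $a$ and $b$. The orientations fit together, so $X$ is oriented. The maps $W_i\to B\pi$ extend to a map $X\to B\pi$ which is $f_0$ on the cylinder $a$ and constant on the cylinder $b$.

Replacing each cylinder by a copy of $C$ gives a closed oriented smooth manifold $X'$. The identity maps of the $W_i$ and two copies of $\Phi$ define a degree one normal map $X'\to X$. Its target bundle is glued from the stable normal bundles of the $W_i$ and the target bundle of $\Phi$, using the bundle data of $\Phi$ on $N_0$ and $N_1$.

By additivity, the image in $L_d(\Z\pi)$ of its surgery obstruction is $\pm(\alpha-\varepsilon_*\alpha)$, where $\varepsilon:\pi\to\pi$ is the trivial homomorphism. The map $\varepsilon_*$ factors through $L_d(\Z)$, which has no odd torsion. So $\varepsilon_*\alpha=0$. By \ref{classical surgery}(3),
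\[\sigma^*(X')-\sigma^*(X)=\pm(1+T)\alpha\in L^d(\Z\pi),\]
and this element has order exactly $p$.

(2) Oriented topological bordism is a connective homology theory, so its reduced value on $B\pi$ vanishes in degree $d$. Thus any map from a closed oriented topological $d$-manifold to $B\pi$ is bordant to a constant map. Its symmetric signature lies in the direct summand $L^d(\Z)$ of $L^d(\Z\pi)$, which has no odd torsion. This applies to $X'$. If $X$ were homotopy equivalent to a closed topological manifold, it would also apply to $X$, in contradiction with (1).
\end{proof}

We now have all the ingredients of the main theorem.

\begin{theo}\label{main}
For every $d\geq8$, there is a Poincar\'e module $R$ over $\oE_d$ such that $R(1)$ is connected and is not homotopy equivalent to any closed topological manifold.
\end{theo}

\begin{proof}
The space $Z$ of \ref{the space} has a weak framing by \ref{framing}. By \ref{gluing}, $R_Z$ is a Poincar\'e module whose underlying space is the connected complex $X$. We conclude by \ref{not a manifold}.
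\end{proof}

\begin{rem}
The wall is necessarily infinite-dimensional. Otherwise $h$ would be homotopic to a homeomorphism by Quinn's uniqueness of resolutions (see \cite[Section 2]{DFW20}), and $X$ would have the homotopy type of a manifold.
\end{rem}

\appendix

\section{Some results from homotopy theory}

\begin{theo}[{\cite[Theorem A.3.1]{Lur17}}]\label{van kampen}
Let $i\mapsto V_i$ be a functor from a small ordinary category to the poset of open subsets of a topological space $V$. Assume that for each $x\in V$ the full subcategory of those $i$ with $x\in V_i$ is weakly contractible, for instance cofiltered. Then $\colim_iV_i\to V$ is an equivalence.
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{Rap17}}]\label{microfibration}
Let $E\to B$ be a Serre fibration and let $E'\to B$ be a Serre microfibration, for instance an open subset of a Serre fibration. A map $E'\to E$ over $B$ which is a weak equivalence on every point-set fiber is a weak equivalence.
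\end{theo}

\begin{theo}[{\cite[Theorem 5.5.6.6]{Lur17}}]\label{lurie duality}
Let $Y$ be a local system of $(d-1)$-connected pointed spaces on a $d$-manifold $M$. Then $\colim_D\Gamma_c(D)\to\Gamma_c(M)$ is an equivalence, where $D$ ranges over the poset of finite disjoint unions of disks in $M$.
\end{theo}

\begin{theo}[{\cite[Theorem B]{HKK22}}]\label{endomorphisms}
Every endomorphism of the operad $\oE_d$ is an equivalence.
\end{theo}

\section{Cell-like maps and surgery}

A nonempty compact subset of a manifold is \emph{cell-like} if it is null-homotopic in each of its neighborhoods. Cellular sets are cell-like, and so are finite products of cell-like sets. A \emph{cell-like map} from a manifold to a metrizable space is a proper surjection with cell-like fibers.

\begin{theo}\label{cell-like}
\
\begin{enumerate}
\item A cell-like map is a weak equivalence over every open subset of its target \cite{Lac69}.
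\item If $K$ is a cell-like subset of a manifold $N$ of dimension at least $4$, then $K\times\{0\}$ is cellular in $N\times\R$. This is a consequence of McMillan's criterion \cite{McM64}, see \cite[Section 18]{Dav86}.
\end{enumerate}
\end{theo}

We write $\mathcal{S}_*$ for the $4$-periodic structure groups, indexed so that
\[H_{n+1}(A;\LL)\to L_{n+1}(\Z\pi_1A)\to\mathcal{S}_n(A)\to H_n(A;\LL)\to L_n(\Z\pi_1A)\]
is exact. The topological structure set of a closed oriented $n$-manifold $N$ with $n\geq5$ is a subgroup of $\mathcal{S}_n(N)$.

\begin{theo}[{\cite[Theorem 2.8]{DFW20}}]\label{dfw}
Let $N$ be a closed connected oriented topological manifold of dimension $n>6$, with second Postnikov stage $P_2N$. Consider the boundary map
\[\delta:H_{n+1}(P_2N,N;\LL)\cong\mathcal{S}_{n+1}(P_2N,N)\to\mathcal{S}_n(N).\]
Let $h:N'\to N$ be a simple homotopy equivalence of closed topological manifolds. Then $[h]$ is the image under $\delta$ of an element of odd order if and only if there are cell-like maps $q:N\to Q$ and $q':N'\to Q$ onto a compact metric space with $qh\simeq q'$.
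\end{theo}

\begin{theo}\label{group}
Every finite connected simplicial complex receives a homology equivalence from a finite connected locally $\mathrm{CAT}(0)$ cube complex \cite{Lea13}. Such a cube complex is aspherical, and for its fundamental group $\pi$ the assembly map $H_*(B\pi;\LL)\to L_*(\Z\pi)$ is an isomorphism for every decoration \cite{BL12}.
\end{theo}

\begin{theo}\label{classical surgery}
\
\begin{enumerate}
\item A simply connected finite Poincar\'e complex of dimension at least $5$ whose Spivak fibration has a topological reduction is homotopy equivalent to a closed topological manifold. This is the topological form of Browder's theorem, see \cite[Chapter 2]{MM79}.
\item Let $N$ be a closed connected oriented smooth manifold of dimension $n\geq5$. Every element of $L^s_{n+1}(\Z\pi_1N)$ is the surgery obstruction of a smooth normal bordism from the identity of $N$ to a simple homotopy equivalence \cite[Theorems 5.8 and 6.5]{Wal99}.
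\item A finite oriented Poincar\'e complex $X$ of dimension $d$ over $B\pi$ has a symmetric signature $\sigma^*(X)\in L^d(\Z\pi)$, which is invariant under homotopy equivalence and bordism. If a degree one normal map $X'\to X$ has surgery obstruction $\beta$ over $\Z\pi$, then $(1+T)\beta=\sigma^*(X')-\sigma^*(X)$. The kernel of the symmetrization map $1+T:L_d(\Z\pi)\to L^d(\Z\pi)$ is killed by $8$ \cite{Ran80}.
\end{enumerate}
\end{theo}

\end{document}
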